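\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Lom}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\1}{\mathbf 1}
\newcommand{\wdt}{\widetilde}

\title{Stochastic Functional Kolmogorov Equations:\\ A Necessary and Sufficient Condition\\ for Persistence with a Negative Moment}
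\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work concerns the persistence of $n$ species described by a stochastic Kolmogorov system with past dependence. The standard sufficient condition asks that a fixed weighted sum of the invasion rates be positive at every ergodic measure on the boundary. We replace the weights by a Lipschitz function of the logarithmic densities and prove that the resulting condition implies persistence, with a bounded negative moment, under dissipativity and local Lipschitz continuity alone. For nondegenerate noise, subject to a mild growth bound if the noise is delayed, the condition is also necessary for a bounded negative moment. This holds in every dimension and includes the critical cases. As an application, the invasion graph theorem of Hofbauer and Schreiber is extended to stochastic systems with delay. Finally, the moment cannot be omitted. We construct two four-species systems with the same boundary measures and the same nonzero invasion rates, of which exactly one is persistent.
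\end{abstract}

\tableofcontents

\section{Introduction}

This work asks what the invasion rates of a stochastic Kolmogorov system determine about the coexistence of its species. A deterministic Kolmogorov system has the form $\dot x_i=x_if_i(x)$, $i=1,\dots,n$. Allowing for environmental noise and for dependence on the past leads to
\[
dX_i(t)=X_i(t)f_i(X_t)\,dt+X_i(t)g_i(X_t)\,dE_i(t),\qquad i=1,\dots,n,
\]
where $X_t$ is the recent history of the solution. An ergodic measure $\pi$ on the boundary describes a community from which some species are missing. The invasion rate $\lambda_i(\pi)$ is the mean growth rate of species $i$ when it is rare in that community.

We first recall the developments to date. Hofbauer \cite{Hof81} introduced the criterion that, for some weights $\rho_i>0$,
\begin{equation}\label{linear}
\inf_\pi\ \sum_{i=1}^n\rho_i\lambda_i(\pi)>0,
\end{equation}
where $\pi$ runs over the ergodic measures on the boundary. It was shown to imply stochastic persistence by Schreiber, Bena\"im and Atchad\'e \cite{SBA} on compact state spaces, and by Hening and Nguyen \cite{HN} and Bena\"im \cite{Ben} on noncompact ones. Nguyen, Nguyen and Yin \cite{NNY1} proved the corresponding theorem for equations with delay, and treated extinction in \cite{NNY2}. Recently F\"oldes and Stacy \cite{FS} developed an abstract average Lyapunov function theory in infinite dimensions, which gives a shorter treatment of the delay equation and almost sure statements about occupation measures.

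Condition \eqref{linear} is not necessary. For $n\le3$, without delay and outside critical cases, Hening, Nguyen and Schreiber \cite{HNS} classified the dynamics by means of the invasion rates, and they conjectured a similar classification in higher dimensions. For deterministic systems, Hofbauer and Schreiber \cite{HS} proved that the signs of the rates decide robust permanence if the invasion graph is acyclic. We know of no earlier necessary and sufficient condition for general stochastic systems in arbitrary dimension, even without delay.

In this paper we work in the coordinates $y_i=\max(-\ln x_i,0)$. While the community $\pi$ is resident, $y$ moves with mean velocity $-\lambda(\pi)$ inside the face where the coordinates of the residents vanish. Condition \eqref{linear} says that a linear function decreases along all these motions. We ask only that a nonnegative Lipschitz function decrease along each motion on its own face. Theorem \ref{t:suff} shows that this suffices for the conclusion of \cite[Theorem 2.1]{NNY1}, without the growth and nondegeneracy hypotheses imposed there. Theorem \ref{t:iff} shows that for nondegenerate noise the condition is equivalent to the boundedness of a negative moment. Theorem \ref{t:graph} verifies it for acyclic invasion graphs. One would like a criterion of the same kind for persistence with no moment attached. Theorem \ref{t:counter} shows that none exists, already for $n=4$ and without delay. In particular, a classification extending \cite{HNS} must use more than the invasion rates.

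Several ideas come from elsewhere. Our condition is the analogue of the Malyshev--Menshikov sufficient condition for ergodicity of random walks in an orthant, which uses a Lipschitz function decreasing along the ``second vector field'' \cite[Chapter 4]{FMM}; see also \cite{DW}. The example in Theorem \ref{t:counter} exploits scattering, a phenomenon known for those walks \cite{Mal}. The functional $U$ below is taken from \cite{NNY1}. Our coupling follows the generalized coupling method of \cite{HMS,KS}. The new steps are an averaging lemma for Lipschitz functions (Lemma \ref{l:avg}), the construction of the Lyapunov function from a large deviation rate (Section \ref{s:nec}), the induction for acyclic graphs, and the counterexample.

Section \ref{s:main} states the results. Section \ref{s:key} collects the estimates, the averaging lemma and the coupling. Sufficiency, uniqueness and necessity are proved in Section \ref{s:per}. Section \ref{s:app} treats invasion graphs and the examples.

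\section{Main Results}\label{s:main}

We use the following notation. Constants $C$ may change from line to line.

\begin{tabbing}
\hspace*{0.9in}\=\kill
$[n]$, $z_I$\> $\{1,\dots,n\}$, and the vector $(z_i)_{i\in I}$ for $I\subset[n]$\\
$\C_+$\> continuous functions $\vp:[-r,0]\to[0,\infty)^n$ with the supremum norm, $r>0$ fixed\\
$X_t$\> the segment $X_t(s)=X(t+s)$, $s\in[-r,0]$\\
$\C_+^{I,\circ}$\> $\{\vp\in\C_+:\vp_i>0\text{ on }[-r,0]\text{ for }i\in I,\ \vp_j\equiv0\text{ for }j\notin I\}$; $\ \C_+^\circ=\C_+^{[n],\circ}$\\
$B$, $E$\> an $n$-dimensional standard Brownian motion, and $E=\Gamma^\top B$; $\ (\sigma_{ij})=\Gamma^\top\Gamma$\\
$F$, $G$\> $F_i=f_i-\frac12\sigma_{ii}g_i^2$, $\ G=\operatorname{diag}(g_1,\dots,g_n)\Gamma^\top$\\
$Q$\> $\sum_i(|f_i|+g_i^2)$\\
$y(x)$, $Y(t)$\> $y_i(x)=\max(-\ln x_i,0)$, $\ Y(t)=y(X(t))$\\
$\FF_I$\> $\{y\in\R^n_+:y_I=0\}$, where $\R^n_+=[0,\infty)^n$
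\end{tabbing}

Consider the system
\begin{equation}\label{eq}
dX_i(t)=X_i(t)f_i(X_t)\,dt+X_i(t)g_i(X_t)\,dE_i(t),\quad i\in[n],\qquad X_0=\vp\in\C_+ .
\end{equation}
The following assumption consists of parts (2) and (3) of \cite[Assumption 2.1]{NNY1}. It is in force throughout.

\begin{asp}\label{a:diss}
The functions $f_i,g_i:\C_+\to\R$ are Lipschitz on bounded sets. There are $c\in(0,\infty)^n$, positive constants $\gamma_b,\gamma_0,A_0,M$ and $A_1>A_2>0$, a continuous $h:\R^n\to[1,\infty)$ and a probability measure $\mu$ on $[-r,0]$ such that, for all $\vp\in\C_+$ and $x=\vp(0)$,
\begin{multline}\label{diss}
\frac{\sum_ic_ix_if_i(\vp)}{1+c^\top x}-\frac{\sum_{i,j}\sigma_{ij}c_ic_jx_ix_jg_i(\vp)g_j(\vp)}{2(1+c^\top x)^2}+\gamma_bQ(\vp)\\
\le A_0\1_{\{|x|<M\}}-\gamma_0-A_1h(x)+A_2\int_{-r}^0h(\vp(s))\,\mu(ds).
\end{multline}
\end{asp}

The next assumption is used for necessity and uniqueness, but not for sufficiency.

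\begin{asp}\label{a:reg}
The matrix $G(\vp)$ is invertible for every $\vp\in\C_+$, and one of the following holds.
\begin{itemize}
\item[\rm(a)] Each $g_i(\vp)$ depends only on $\vp(0)$.
\item[\rm(b)] There is $D$ such that, for every $R\ge1$, the Lipschitz constants of $f_i,g_i$ and the values $1/|g_i|$ on $\{\|\vp\|\le R\}$ are at most $\exp(DR^D)$.
\end{itemize}
\end{asp}

\begin{rem}
For undelayed noise, Assumption \ref{a:reg} is just the nondegeneracy assumed in \cite{HN,NNY1}. Alternative (b) is weaker than \cite[Assumption 2.4]{NNY1}, which requires polynomial Lipschitz constants and a uniformly bounded inverse. We do not know whether the growth bound in (b) can be dropped from Theorem \ref{t:iff}.
\end{rem}

\begin{deff}
The system is \emph{strongly stochastically persistent} if for every $\eps>0$ there is $R$ such that $\liminf_{t\to\infty}\PP_\vp\{R^{-1}\le X_i(t)\le R\}\ge1-\eps$ for all $\vp\in\C_+^\circ$ and $i\in[n]$.
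\end{deff}

Every ergodic invariant probability measure $\pi$ of $(X_t)$ is carried by a single set $\C_+^{I_\pi,\circ}$. The vector $\lambda(\pi)=\int F\,d\pi$ is well defined, and $\lambda_i(\pi)=0$ for $i\in I_\pi$ (Lemma \ref{l:inv}). Let $\M$ be the set of ergodic measures with $I_\pi\ne[n]$.

\begin{deff}
A \emph{leg} of $\pi\in\M$, of duration $t\ge0$, is a segment from $y$ to $y-t\lambda(\pi)$ with both endpoints in $\FF_{I_\pi}$.
\end{deff}

\begin{asp}\label{a:W}
There is a Lipschitz function $W:\R^n_+\to[0,\infty)$ such that
\[
W(y-t\lambda(\pi))\le W(y)-t\qquad\text{for every leg of every }\pi\in\M .
\]
\end{asp}

The persistence hypothesis of \cite{NNY1} is used there in the form \eqref{linear}, which is the case of a linear $W$. Assumption \ref{a:W} depends only on the pairs $(I_\pi,\lambda(\pi))$. It can also be stated without $W$.

\begin{prop}\label{p:chain}
Assumption \ref{a:W} holds if and only if there is $K$ such that every finite sequence of legs, the $k$th going from $y^k$ to $z^k$ in time $t_k$, satisfies $\sum_kt_k\le K\sum_k|y^k-z^{k-1}|$, where $z^0=0$.
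\end{prop}

Put $m_\theta(x)=\sum_i(x_i^\theta+x_i^{-\theta})$.

\begin{thm}\label{t:suff}
Under Assumptions \ref{a:diss} and \ref{a:W}, there are $\theta,\beta,C>0$ and $V:\C_+^\circ\to(0,\infty)$ such that, for all $\vp\in\C_+^\circ$,
\begin{equation}\label{moment}
\E_\vp m_\theta(X(t))\le C+V(\vp)e^{-\beta t}\quad(t\ge0),\qquad
\limsup_{t\to\infty}\frac1t\int_0^tm_\theta(X(s))\,ds\le C\quad\text{a.s.}
\end{equation}
In particular, the system is strongly stochastically persistent. It has an invariant probability measure on $\C_+^\circ$ under which $m_\theta(\vp(0))$ is integrable.
\end{thm}

\begin{thm}\label{t:iff}
Under Assumptions \ref{a:diss} and \ref{a:reg}, each set $\C_+^{I,\circ}$ carries at most one invariant probability measure, and the following are equivalent.
\begin{itemize}
\item[\rm(i)] Assumption \ref{a:W} holds.
\item[\rm(ii)] The bounds \eqref{moment} hold for some $\theta,\beta,C>0$ and some $V$.
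\item[\rm(iii)] There is an invariant probability measure $\pi^*$ on $\C_+^\circ$ with $\int\sum_i\vp_i(0)^{-\theta}\,d\pi^*<\infty$ for some $\theta>0$.
\item[\rm(iv)] $\limsup_{t\to\infty}\E_\nu\sum_iX_i(t)^{-\theta}<\infty$ for some $\theta>0$ and some initial law $\nu$ on $\C_+^\circ$.
\end{itemize}
If they hold, then $t^{-1}\int_0^t\delta_{X_s}\,ds\to\pi^*$ weakly, $\PP_\vp$-a.s., for every $\vp\in\C_+^\circ$.
\end{thm}

In this setting write $\pi_I$ for the measure on $\C_+^{I,\circ}$, when it exists, and $\lambda^I=\lambda(\pi_I)$. Following \cite{HS}, the \emph{invasion graph} has the vertices $I_\pi$, $\pi\in\M$. There is an edge $S\to T$ if $S\ne T$, $\lambda^S_j>0$ for all $j\in T\setminus S$, and $\lambda^T_i<0$ for all $i\in S\setminus T$.

\begin{thm}\label{t:graph}
Let Assumptions \ref{a:diss} and \ref{a:reg} hold. Suppose that $\lambda_j(\pi)\ne0$ for all $\pi\in\M$ and $j\notin I_\pi$, and that the invasion graph is acyclic. Then {\rm(i)--(iv)} of Theorem \ref{t:iff} hold if and only if $\max_j\lambda_j(\pi)>0$ for every $\pi\in\M$.
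\end{thm}

\begin{thm}\label{t:counter}
There are two systems with $n=4$, no delay, smooth $f$, $g_i\equiv1$ and $\Gamma$ the identity, which satisfy Assumptions \ref{a:diss} and \ref{a:reg} and have the following properties.
\begin{itemize}
\item[\rm(i)] They have the same set $\M$ and the same vectors $\lambda(\pi)$, and $\lambda_j(\pi)\in\{1,-2\}$ for all $j\notin I_\pi$.
\item[\rm(ii)] The first is strongly stochastically persistent, but $\limsup_t\E_\vp\sum_iX_i(t)^{-\theta}=\infty$ for all $\theta>0$ and $\vp\in\C_+^\circ$.
\item[\rm(iii)] The second has no invariant probability measure on $\C_+^\circ$ and is not strongly stochastically persistent.
\end{itemize}
\end{thm}

\section{Preliminaries and Key Technical Results}\label{s:key}

\subsection{Well-posedness and moment estimates}

Choose $\gamma>0$ with $A_2\int e^{-\gamma s}\mu(ds)\le A_1$, and put
\[
J(\vp)=A_2\int_{-r}^0\mu(ds)\int_s^0e^{\gamma(u-s)}h(\vp(u))\,du,\qquad U(\vp)=\ln(1+c^\top\vp(0))+J(\vp).
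\]
The function $U$ is nonnegative, continuous and bounded on bounded sets. Let
\[
\xi(t)=\int_0^tF(X_s)\,ds+\int_0^tG(X_s)\,dB(s),\qquad\text{so that}\quad X_i(t)=\vp_i(0)e^{\xi_i(t)}.
\]
Note that $\xi_i$ is defined even if species $i$ is absent. For $\vp\in\C_+^\circ$ we have $|Y(t)-Y(s)|\le|\xi(t)-\xi(s)|$.

\begin{lm}\label{l:est}
Equation \eqref{eq} has a unique global solution. There are $p,\kappa\in(0,1)$ and $C$ such that, for all $\vp\in\C_+$ and $t,u\ge0$,
\begin{align}
\E_\vp e^{p(U(X_t)+\kappa|\xi(t)|)}&\le2^ne^{p(U(\vp)+A_0t)},\label{e1}\\
\E_\vp e^{pU(X_t)}&\le e^{pU(\vp)-p\gamma_0t}+C,\label{e2}\\
\PP_\vp\Big\{\sup_{s\le t}U(X_s)\ge u\Big\}&\le e^{p(U(\vp)+A_0t-u)},\label{e3}\\
\gamma_b\,\E_\vp\int_0^tQ(X_s)\,ds&\le U(\vp)+A_0t.\label{e4}
\end{align}
For fixed $t$, the map from $\vp$ to $(X_s,\xi(s))_{s\le t}$ is continuous in probability for the supremum norm, uniformly on bounded sets of initial values.
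\end{lm}

\begin{proof}
The equation for $\xi$ has locally Lipschitz coefficients, so it has a unique local solution. Along it,
\[
\frac{d}{dt}J(X_t)=A_2\int_{-r}^0\big[e^{-\gamma s}h(X(t))-h(X(t+s))\big]\mu(ds)-\gamma J(X_t).
\]
By It\^o's formula and \eqref{diss}, the drift of $U(X_t)$ is at most
\[
A_0\1_{\{|X(t)|<M\}}-\gamma J-\gamma_0-\gamma_bQ\ \le\ A_0\1_{\{U\le u_0\}}-\gamma_0-\gamma_bQ,
\]
where $u_0=\ln(1+|c|M)+A_0/\gamma$. The drift of $\xi$ and the quadratic variation densities of $\xi$ and $U(X_t)$ are bounded by $CQ$. Hence, for small $p,\kappa$ and all $\rho\in[-\kappa,\kappa]^n$, the process $Z_\rho=e^{p(U(X_t)+\rho^\top\xi(t))}$ has drift at most $p(A_0\1_{\{U\le u_0\}}-\gamma_0)Z_\rho$.

Thus $e^{-pA_0t}Z_\rho$ is a nonnegative local supermartingale. Taking $\rho=0$ gives \eqref{e3}, which excludes explosion. Summing over $\rho\in\{\pm\kappa\}^n$ gives \eqref{e1}. The drift of $Z_0$ is at most $-p\gamma_0Z_0+pA_0e^{pu_0}$, which gives \eqref{e2}. The drift bound for $U\ge0$ gives \eqref{e4}.

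Finally, by \eqref{e3}, solutions started in a bounded set stay in a fixed ball up to time $t$ with probability close to one. There the coefficients are bounded and Lipschitz, and the Burkholder and Gronwall inequalities give the last assertion.
\end{proof}

In particular $(X_t)$ is Feller. We shall use two consequences of \eqref{e1}--\eqref{e3} and the Markov property:
\begin{equation}\label{e5}
\E_\vp|\xi(t)|^2\le C(1+t+U(\vp))^2,\qquad
\sup_{t\ge0}\PP_\vp\Big\{\sup_{t\le s\le t+2r}\|X_s\|\ge R\Big\}\le C_\vp R^{-p}.
\end{equation}

\subsection{Occupation measures and averaging}

\begin{lm}\label{l:inv}
Every invariant probability measure $\Pi$ satisfies $\int e^{pU}d\Pi\le C$ and $\int Q\,d\Pi\le A_0/\gamma_b$. Every ergodic $\pi$ is carried by one set $\C_+^{I_\pi,\circ}$. Moreover $\xi(t)/t\to\lambda(\pi)$ $\PP_\pi$-a.s., and $\lambda_i(\pi)=0$ for $i\in I_\pi$.
\end{lm}

\begin{proof}
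Invariance and \eqref{e4} give
\[
\int(Q\wedge N)\,d\Pi\le\int\Big(N\wedge\frac{U/t+A_0}{\gamma_b}\Big)d\Pi .
\]
Let $t\to\infty$ and then $N\to\infty$. The same argument with \eqref{e2} bounds $\int e^{pU}d\Pi$. The sets $\C_+^{I,\circ}$ are invariant, and $X_r$ lies in one of them, so an ergodic measure is carried by one of them. The limit of $\xi(t)/t$ follows from Birkhoff's theorem and the strong law for martingales. For $i\in I_\pi$, the family $\xi_i(t)=\ln X_i(t)-\ln X_i(0)$ is tight under $\PP_\pi$, so the limit is zero.
\end{proof}

The next lemma requires neither smoothness nor convexity of $W$, and it tests $W$ against ergodic measures only.

\begin{lm}\label{l:avg}
Let $\nu_k$ be laws on $\C_+^\circ$ with $\sup_k\int e^{pU}d\nu_k<\infty$, and let $T_k\to\infty$. Along a subsequence, $\Pi_k=T_k^{-1}\int_0^{T_k}\PP_{\nu_k}\{X_t\in\cdot\}\,dt$ converges weakly to an invariant probability measure $\Pi$.

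Let $W:\R^n_+\to\R$ be Lipschitz, and let $\alpha_I$, $I\ne[n]$, be real numbers such that $W(y-t\lambda(\pi))\le W(y)-\alpha_{I_\pi}t$ for every leg of every $\pi\in\M$. Then, along that subsequence,
\begin{equation}\label{avg}
\limsup_{k\to\infty}\frac1{T_k}\E_{\nu_k}\big[W(Y(T_k))-W(Y(0))\big]\le-\sum_{I\ne[n]}\alpha_I\,\Pi(\C_+^{I,\circ}).
\end{equation}
\end{lm}

\begin{proof}
By \eqref{e2}, $\sup_{k,t}\E_{\nu_k}e^{pU(X_t)}<\infty$. By \eqref{e3}, for $t\ge2r$ the solution is bounded by $R$ on $[t-2r,t]$ outside an event of probability $CR^{-p}$. On the remaining event the coefficients are bounded during $[t-r,t]$. Kolmogorov's criterion, applied to the stopped equation, then bounds the $\frac14$-H\"older norm of $X_t$ in probability, uniformly in $k$ and $t\ge2r$. These laws are therefore tight, and the Krylov--Bogoliubov argument gives the first assertion.

Let $b$ be the Lipschitz constant of $W$. Let $\Delta(x,z)$ be the upper semicontinuous envelope, on $\R^n_+\times\R^n$, of the continuous function
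\[
(x,z)\mapsto W\big(y(x_1e^{z_1},\dots,x_ne^{z_n})\big)-W(y(x)),\qquad x\in(0,\infty)^n.
\]
Then $|\Delta(x,z)|\le b|z|$. For $L>0$ put $D_L(\vp)=\E_\vp\Delta(\vp(0),\xi(L))$. By Lemma \ref{l:est}, \eqref{e5} and Fatou's lemma, $D_L$ is upper semicontinuous on $\C_+$, and $|D_L|\le C(1+L+U)$. As $U$ is uniformly integrable under the $\Pi_k$, it follows that $\limsup_k\int D_L\,d\Pi_k\le\int D_L\,d\Pi$. On the other hand, the Markov property and \eqref{e5} give, for fixed $L$,
\begin{align*}
T_k\int D_L\,d\Pi_k&=\int_0^{T_k}\E_{\nu_k}\big[W(Y(t+L))-W(Y(t))\big]dt\\
&=\int_0^L\E_{\nu_k}\big[W(Y(T_k+s))-W(Y(s))\big]ds
=L\,\E_{\nu_k}\big[W(Y(T_k))-W(Y(0))\big]+O(1).
\end{align*}
So the left side of \eqref{avg} is at most $L^{-1}\E_\Pi\Delta(X(0),\xi(L))$ for every $L$.

Let $\pi$ be ergodic, $I=I_\pi$, $\lambda=\lambda(\pi)$, and set $\alpha_{[n]}=0$. We claim that if $x_i>0$ exactly for $i\in I$, then
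\begin{equation}\label{Delta}
\Delta(x,z)\le-\alpha_IL+b\big(2|y(x_I)|+|z-L\lambda|\big).
\end{equation}
For $I=[n]$ this holds because $\lambda=0$. Otherwise, let $(x',z')\to(x,z)$ with $x'\in(0,\infty)^n$. Let $\hat y$ be $y(x')$ with its $I$-coordinates replaced by zero. The other coordinates tend to infinity, so the segment from $\hat y$ to $\hat y-L\lambda$ is eventually a leg. The point $y(x')$ is within $|y(x'_I)|$ of $\hat y$. Since $\lambda_I=0$, the point $y(x'e^{z'})$ is eventually within $|y(x'_I)|+|z'-L\lambda|$ of $\hat y-L\lambda$. This proves \eqref{Delta}.

By \eqref{Delta} and Lemma \ref{l:inv}, $\limsup_{L\to\infty}L^{-1}\Delta(X(0),\xi(L))\le-\alpha_I$ $\PP_\pi$-a.s. The variables $L^{-1}\Delta(X(0),\xi(L))$, $L\ge1$, are bounded in $L^2(\PP_\Pi)$ by \eqref{e5}. The ergodic decomposition of $\Pi$ and Fatou's lemma now give \eqref{avg}.
\end{proof}

\subsection{Controlled solutions and coupling}

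In this subsection Assumption \ref{a:reg} holds, so $G^{-1}$ is bounded on bounded sets. A \emph{controlled solution} from $\vp$, with adapted control $w$, is a pair $(\wdt X,\wdt\xi)$ such that $\wdt X_0=\vp$, $\wdt\xi(0)=0$ and
\[
\wdt X_i(t)=\vp_i(0)e^{\wdt\xi_i(t)},\qquad d\wdt\xi=\big(F(\wdt X_t)+w(t)\big)dt+G(\wdt X_t)\,dB .
\]
Its \emph{cost} is $\int_0^\infty|v|^2dt$, where $v=G(\wdt X_t)^{-1}w$. If the cost is a.s.\ at most a constant $K$, then for every Borel set $A$ of paths,
\begin{equation}\label{girs}
\PP_\vp\{\xi\in A\}\ge e^{-K}\,\PP\{\wdt\xi\in A\}^2.
\end{equation}
Indeed, let $\mathcal E=\exp(-\int v^\top dB-\frac12\int|v|^2dt)$. By Girsanov's theorem, $\wdt\xi$ has the law of $\xi$ under $\mathcal E\,d\PP$. Since $\E\,\mathcal E^{-1}\le e^K$, the Cauchy--Schwarz inequality gives \eqref{girs}.

We also need a damping estimate. Suppose $dZ=-\beta Z\,dt+dN$, where $N(0)=0$ and $N$ is an It\^o process whose drift and diffusion coefficients are bounded by $K$. Then
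\begin{equation}\label{damp}
\E\sup_{t\le2r}|Z(t)-e^{-\beta t}Z(0)|\le CK\beta^{-1/4}.
\end{equation}
Indeed, the difference equals $e^{-\beta t}N(t)+\int_0^t\beta e^{-\beta(t-s)}(N(t)-N(s))\,ds$. This is at most $2\beta^{-1/4}$ times the $\frac14$-H\"older seminorm of $N$, whose mean is at most $CK$. If the bounds on $N$ hold only up to a stopping time, we apply \eqref{damp} with $N$ frozen at that time.

\begin{lm}\label{l:steer}
For $R\ge1$ and $\delta\in(0,1)$ there is $c_{R,\delta}>0$ such that
\[
\PP_\vp\Big\{\sup_{t\le2r}|\xi(t)-\zeta(t)|\le\delta\Big\}\ge c_{R,\delta}
\]
whenever $\|\vp\|\le R$ and $\zeta:[0,2r]\to\R^n$ is $R$-Lipschitz with $\zeta(0)=0$.
\end{lm}

\begin{proof}
Put $Z=\wdt\xi-\zeta$. Use $w=-\beta Z$ until time $2r$ or until $|Z|=\delta$, and $w=0$ afterwards. While the control acts, $\|\wdt X_t\|\le Re^{2rR+1}$, so $F-\dot\zeta$, $G$ and $G^{-1}$ are bounded in terms of $R$. By \eqref{damp}, for large $\beta$ we have $\sup_{t\le2r}|Z|<\delta$ with probability at least $\frac12$. The cost is bounded in terms of $R$ and $\beta$, so \eqref{girs} applies.
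\end{proof}

For $\psi\in\C_+^{I,\circ}$ let $\B_\delta(\psi)=\{\vp\in\C_+^{I,\circ}:\|\ln\vp_I-\ln\psi_I\|\le\delta\}$.

\begin{lm}\label{l:shadow}
Let $(X,\xi)$ be the solution from $\psi\in\C_+^{I,\circ}$. There is $\delta>0$ such that every $\vp\in\B_\delta(\psi)$ admits a controlled solution of cost at most $1$ for which, with probability at least $\frac34$,
\[
\sup_{t\ge0}|\wdt\xi(t)-\xi(t)|\le1,\qquad\sup_{t\ge0}\|\wdt X_t-X_t\|\le1,\qquad\lim_{t\to\infty}\|\wdt X_t-X_t\|=0 .
\]
\end{lm}

\begin{proof}
On $[-r,0]$ put $Z_I=\ln\vp_I-\ln\psi_I$ and $Z_j=0$ for $j\notin I$. For $t\ge0$ put $Z(t)=Z(0)+\wdt\xi(t)-\xi(t)$. Then $\wdt X_i=X_ie^{Z_i}$ for every $i$. So $\|Z_t\|\le1$ implies $\|\wdt X_t\|\le3\|X_t\|$ and $\|\wdt X_t-X_t\|\le2\|X_t\|\|Z_t\|$. Writing $\Delta F=F(\wdt X_t)-F(X_t)$, and likewise $\Delta G$, we have
\[
dZ=(\Delta F+w)\,dt+\Delta G\,dB .
\]

\emph{Case (a).} Choose $R$ with $\PP\{\sup_{t\le2r}\|X_t\|\ge R\}\le\frac18$. Use $w=-\Delta F-Z/|Z|$ until the first zero $\tau$ of $Z$, then $w=-\Delta F$ until $\tau+r$, and then $w=0$. Switch the control off for good if $\|X_t\|$ reaches $R$, if $|Z|$ reaches $\sqrt\delta$, or if $\tau$ has not occurred by time $\sqrt\delta<r$. The cost is $O(\sqrt\delta)$.

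While the control acts, $|\Delta G|\le K|Z(t)|$ with $K=K(R)$. Before $\tau$, the drift of $|Z|$ is thus at most $-1+K^2|Z|/2\le-\frac12$ if $\delta$ is small. So the stopped process $|Z(t)|+t/2$ is a supermartingale, and it reaches $\sqrt\delta/2$ with probability at most $2\sqrt\delta$. After $\tau$, the equation $dZ=\Delta G\,dB$ keeps $Z$ at zero. Hence, with probability at least $\frac78-2\sqrt\delta$, the two segments agree from time $\tau+r$ on. The assertion follows for small $\delta$.

\emph{Case (b).} Let $J_k=[2kr,2(k+1)r]$ and $R_k=R_0(k+1)^{2/p}$ for $k\ge0$. By \eqref{e5} we can choose $R_0$ so that, with probability at least $\frac78$, $\|X_t\|<R_k$ for all $k$ and all $t\in J_k$. Let $K_k$ be a common bound for $4R_k$, for $|G^{-1}|$, and for $4R_k$ times the Lipschitz constants of $F$ and $G$, on the ball of radius $3R_k$. By (b) we may take $\ln K_k\le C(k+1)^C$. Put
\[
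\delta_0=\delta,\qquad\delta_{k+1}=\delta_k^{17/16},\qquad\beta_k=\delta_k^{-1/2}.
\]
On $J_k$ use $w=-\beta_kZ$. Switch the control off for good if $\|Z_{2kr}\|>\delta_k$, or if during $J_k$ either $|Z|$ reaches $2\delta_k$ or $\|X_t\|$ reaches $R_k$. The cost is at most $8r\sum_kK_k^2\delta_k$.

While the control acts on $J_k$, we have $|\Delta F|,|\Delta G|\le K_k\delta_k$. By \eqref{damp} and Markov's inequality, outside an event of probability $CK_k\delta_k^{1/16}$,
\[
|Z(t)|\le e^{-\beta_k(t-2kr)}\delta_k+\tfrac12\delta_{k+1}
\]
for as long as it acts on $J_k$. For small $\delta$, the right side is less than $2\delta_k$ on $J_k$, and at most $\delta_{k+1}$ on the second half of $J_k$. By induction, the control is never switched off with probability at least $\frac78-C\sum_kK_k\delta_k^{1/16}$. In that case $|Z|\le2\delta$ and $\|\wdt X_t-X_t\|\le K_k\delta_k$ on $J_k$. Since $\delta_k=\delta^{(17/16)^k}$, both series converge and tend to zero with $\delta$. The assertion follows.
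\end{proof}

\section{Persistence}\label{s:per}

This section proves Proposition \ref{p:chain} and Theorems \ref{t:suff} and \ref{t:iff}.

\subsection{Sufficiency}

\begin{proof}[Proof of Proposition \ref{p:chain}]
Let $W$ satisfy Assumption \ref{a:W}, with Lipschitz constant $b$. Then
\[
\sum_kt_k\le\sum_k\big(W(y^k)-W(z^k)\big)\le W(0)+b\sum_k|y^k-z^{k-1}|.
\]
Dilating the legs by a large factor removes $W(0)$. Conversely, let $W(y)$ be the supremum of $\sum_kt_k-K\sum_k|y^k-z^{k-1}|$ over all finite sequences of legs, including the empty one, now with $z^0=y$. Then $0\le W(y)\le K|y|$ and $W$ is $K$-Lipschitz. Prefixing a leg to a sequence gives the required decrease.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff}]
By Lemma \ref{l:inv}, $\Lambda=1+\sup_\M|\lambda(\pi)|$ is finite. Replacing $W$ by $2W+|y|/\Lambda$, we may assume $W(y)\ge|y|/\Lambda$. Let $b$ be the Lipschitz constant of $W$.

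\emph{Step 1.} There is $\eps\in(0,\gamma_0)$ such that
\begin{equation}\label{step1}
\E_\vp\big[W(Y(T))-W(Y(0))\big]\le-\frac T2\qquad\text{if }T\ge\frac1\eps,\quad U(\vp)\le\eps T,\quad|y(\vp(0))|\ge\frac T\eps .
\end{equation}
Otherwise there are $T_k\to\infty$ and $\vp^k\in\C_+^\circ$ violating the inequality, with $U(\vp^k)=o(T_k)$ and $|y(\vp^k(0))|/T_k\to\infty$. Put $t_k=U(\vp^k)/\gamma_0$. By \eqref{e2}, the laws $\nu_k$ of $X_{t_k}$ satisfy the hypothesis of Lemma \ref{l:avg}, which we apply with the horizons $T_k-t_k$. By \eqref{e5}, the interval $[0,t_k]$ contributes $o(T_k)$ to the expectation in \eqref{step1}. Also by \eqref{e5}, $|Y(t)|\to\infty$ in probability, uniformly in $t\le T_k$. So the limit $\Pi$ gives no mass to the open sets $\{\min_i\vp_i(0)>\eta\}$, $\eta>0$, and $\Pi(\C_+^\circ)=0$. Now \eqref{avg} with $\alpha_I=1$ is a contradiction.

\emph{Step 2.} Put $K_0=b/\kappa$, $K=K_0+(K_0A_0+1)/\eps$, and
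\[
H(\vp)=W(y(\vp(0)))+KU(\vp),\qquad D_t=H(X_t)-H(\vp),\qquad\Delta U=U(X_t)-U(\vp).
\]
Then $D_t\le K_0(\kappa|\xi(t)|+\Delta U)+(K-K_0)\Delta U$. For $0<\theta\le p/K$, H\"older's inequality, \eqref{e1} and \eqref{e2} give
\begin{equation}\label{step2}
\frac1\theta\ln\E_\vp e^{\theta D_t}\le K_0\Big(A_0t+\frac{n\ln2}p\Big)+\frac{K-K_0}p\ln\big(e^{-p\gamma_0t}+Ce^{-pU(\vp)}\big).
\end{equation}
We now fix a large $T\ge1/\eps$ and distinguish three cases.

If $U(\vp)>\eps T$, the right side of \eqref{step2} at $t=T$ is at most $-T+C\le-T/2$.

If $U(\vp)\le\eps T$ and $|y(\vp(0))|\ge T/\eps$, then \eqref{step1}, \eqref{e2} and Jensen's inequality give $\E_\vp D_T\le-T/2+C\le-T/4$. By \eqref{e1}, $|D_T|$ has an exponential moment that is bounded uniformly over such $\vp$. Taylor's formula gives $\E_\vp e^{\theta D_T}\le1-\theta T/4+C_T\theta^2\le1-\theta T/8$ for small $\theta$.

On the remaining set of initial values, $H$ is bounded.

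\emph{Step 3.} Let $P_t$ be the semigroup and $V_0=e^{\theta H}$, with $\theta$ small. Step 2 shows that, for some $\varrho<1$,
\[
P_TV_0\le\varrho V_0+C,\qquad P_tV_0\le CV_0\quad(t\le T).
\]
Iterating gives $P_tV_0\le C+Ce^{-\beta t}V_0$. Since $m_{\theta'}(\vp(0))\le C\sqrt{V_0(\vp)}$ for small $\theta'$, the first bound in \eqref{moment} follows.

For the second, put $v=\sqrt{V_0}$, so that $P_Tv\le\sqrt\varrho\,v+C$ and $P_tv\le Cv$ for $t\le T$. The martingale differences
\[
v(X_{(k+1)T})-P_Tv(X_{kT})\qquad\text{and}\qquad\int_0^T\big[v(X_{kT+t})-P_tv(X_{kT})\big]dt
\]
are bounded in $L^2$, so their Ces\`aro means tend to zero a.s. The first gives $\limsup_NN^{-1}\sum_{k<N}v(X_{kT})\le C$. The second then gives $\limsup_tt^{-1}\int_0^tv(X_s)\,ds\le C$.

Persistence follows from Markov's inequality. By lower semicontinuity, the measure $\Pi$ of Lemma \ref{l:avg} for a fixed initial value integrates $m_{\theta'}(\vp(0))$. It is therefore carried by $\C_+^\circ$.
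\end{proof}

\subsection{Uniqueness and convergence}\label{s:uni}

From now on Assumption \ref{a:reg} holds. Let $\pi$ be ergodic and $I=I_\pi$. Let $\mathcal G_\pi$ be the shift-invariant event that $t^{-1}\int_0^t\delta_{X_s}\,ds\to\pi$ weakly. Choose $\psi\in\C_+^{I,\circ}$ with $\PP_\psi(\mathcal G_\pi)=1$. Lemma \ref{l:shadow} and \eqref{girs} give $\PP_\vp(\mathcal G_\pi)\ge\frac9{16e}$ on $\B_\delta(\psi)$.

Suppose $\vp\in\C_+^{I,\circ}$, $\|\vp\|\le R$, and $\vp_i(0)\ge1/R$ for $i\in I$. Choose a Lipschitz function $\ell$ with $\|\ell-\ln\psi_I\|\le\delta/2$. Apply Lemma \ref{l:steer}, with accuracy $\delta/2$, to the path
\begin{equation}\label{path}
\zeta_I(t)=\ell(t-2r)-\ln\vp_I(0)\ \text{ on }[r,2r],\qquad\zeta_I\text{ linear on }[0,r],\qquad\zeta_j=0\ \ (j\notin I).
\end{equation}
It shows that $X_{2r}\in\B_\delta(\psi)$ with probability bounded below in terms of $R$. Hence
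\begin{equation}\label{generic}
\PP_\vp(\mathcal G_\pi)\ge c(R)>0 .
\end{equation}
In particular $\PP_\vp(\mathcal G_\pi)>0$ on all of $\C_+^{I,\circ}$. No other ergodic measure, and hence no other invariant probability measure, can be carried by this set. Thus $\M$ is finite.

Suppose now that \eqref{moment} holds. Then $\pi^*$ exists, as at the end of the last proof. Let $\vp\in\C_+^\circ$. By \eqref{moment} and \eqref{e5}, the variables $\|X_k\|+\max_iX_i(k)^{-1}$, $k\in\mathbb N$, are tight, so their lower limit is a.s.\ finite. By \eqref{generic}, $\limsup_k\PP_{X_k}(\mathcal G_{\pi^*})>0$ a.s. L\'evy's zero-one law says that this sequence converges to the indicator of $\mathcal G_{\pi^*}$. So $\PP_\vp(\mathcal G_{\pi^*})=1$.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of Theorem \ref{t:iff} are now proved, and (iii)$\Rightarrow$(iv) follows by taking $\nu=\pi^*$. It remains to prove (iv)$\Rightarrow$(i).

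\subsection{Necessity}\label{s:nec}

We shall show that the exponential rate at which the process reaches distant points is itself a function $W$. Assume (iv), and choose $t_0$ with $\sup_{t\ge t_0}\E_\nu\sum_iX_i(t)^{-\theta}<\infty$. Put
\[
O(y)=\Big\{\vp\in\C_+^\circ:\sup_s|\ln\vp(s)+y|\le1\Big\},\qquad\pp(y)=\sup_{t\ge t_0}\PP_\nu\{X_t\in O(y)\}.
\]
For every $R$ there is $C_R$ such that, for $\vp\in\C_+^\circ$ with $\|\vp\|\le R$, $y\in\R^n_+$ and integers $k\ge1+|\ln\vp(0)+y|$,
\begin{equation}\label{walk}
\PP_\vp\{X_{2rk}\in O(y)\}\ge e^{-C_Rk}.
\end{equation}
To see this, divide the segment from $-\ln\vp(0)$ to $y$ into $k$ equal steps. The sets $O(z)$ at the division points are bounded in terms of $R$, so Lemma \ref{l:steer} bounds the probability of each step from below.

By \eqref{walk} and the Markov property, $\pp>0$ and $|\ln\pp(y)-\ln\pp(y')|\le C(1+|y-y'|)$ on $\R^n_+$. Markov's inequality gives $\pp(y)\le C\exp(-\theta\max_iy_i)$. Therefore
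\[
\Phi(y)=\limsup_{N\to\infty}\Big(-\frac1N\ln\pp(Ny)\Big),\qquad y\in\R^n_+,
\]
with $N$ real, is Lipschitz and positively homogeneous of degree one, and
\begin{equation}\label{coercive}
\Phi(y)\ge\theta|y|/\sqrt n .
\end{equation}

The next lemma says that following a leg is free on this scale, and that changing its velocity has a quadratic cost.

\begin{lm}\label{l:leg}
Let $\pi\in\M$, $I=I_\pi$ and $\lambda=\lambda(\pi)$. There is $C_\pi$ such that
\[
\Phi(y-t(\lambda+u))\le\Phi(y)+C_\pi t|u|^2
\]
whenever $t>0$, $u_I=0$, $|u|\le1$, and both $y$ and $y-t(\lambda+u)$ lie in the relative interior of $\FF_I$.
\end{lm}

\begin{proof}
Choose $R$ with $m=\pi\{\|\vp\|\le R\}>0$. Choose $\psi\in\C_+^{I,\circ}$ such that, $\PP_\psi$-a.s.,
\[
\xi(L)/L\to\lambda,\qquad\frac1L\int_0^L\1_{\{\|X_s\|\le R\}}\,ds\to m\qquad(L\to\infty).
\]
By \eqref{e5} there is $R'$ with $\PP_\psi\{\|X_L\|>R'\}\le\frac18$ for all $L$. Below, $C$ depends on these choices but not on $u$, $\eps$, $L$ or $y$.

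Let $\B=\B_\delta(\psi)$ be given by Lemma \ref{l:shadow}, and let $\vp\in\B$. To the control of that lemma add
\[
w'(s)=m^{-1}u\,\1_{\{s\le L,\ \|X_s\|\le R,\ \|\wdt X_s\|\le R+1\}} .
\]
This acts only on absent species. It leaves $\wdt X$ unchanged and adds $\int w'$ to $\wdt\xi$. The total cost is at most $2+CL|u|^2$. Fix $\eps>0$. For all large $L$, with probability at least $\frac12$, we have $|\wdt\xi(L)-L(\lambda+u)|\le\eps L$ and $\|\wdt X_L\|\le R'+1$. Apply \eqref{girs}, and then the uniform continuity in Lemma \ref{l:est}. We obtain $\eta=\eta(L,u,\eps)>0$ such that
\begin{equation}\label{block}
\PP_{\vp'}\big\{|\xi(L)-L(\lambda+u)|\le2\eps L,\ \|X_L\|\le R'+2\big\}\ge e^{-4-CL|u|^2}
\end{equation}
for all $\vp'\in\C_+$ within distance $\eta$ of $\B$.

Let $z\in\FF_I$ have all its coordinates outside $I$ at least $S$, where $S$ is large in terms of $\eta$ and $L$. Put $z'=z-L(\lambda+u)\in\FF_I$. Start from any point of $O(z)$ and proceed in three stages.
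\begin{itemize}
\item Follow the path \eqref{path} for time $2r$. By Lemma \ref{l:steer}, with probability at least $e^{-C}$, the resulting segment is within $\eta$ of $\B$ and $|\ln X(2r)+z|\le C$.
\item Apply \eqref{block}. On its event, the new segment $\vp''$ satisfies $\|\vp''\|\le R'+2$ and $|\ln\vp''(0)+z'|\le2\eps L+C$.
\item Reach $O(z')$ by \eqref{walk}, with $k=\lceil2\eps L+C\rceil+1$.
\end{itemize}
The total time is deterministic, so
\[
\ln\pp(z')\ge\ln\pp(z)-C\big(L|u|^2+\eps L+1\big).
\]
For large $N$, this applies successively at $z=Ny-jL(\lambda+u)$ for $0\le j<\lfloor Nt/L\rfloor$. The final point is at bounded distance from $N(y-t(\lambda+u))$. Dividing by $N$ and letting $N\to\infty$ gives
\[
\Phi(y-t(\lambda+u))\le\Phi(y)+Ct\big(|u|^2+\eps+1/L\big).
\]
Let $L\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:iff}]
Let $y$ be in the relative interior of $\FF_{I_\pi}$. Then $y\ne0$. Apply Lemma \ref{l:leg} with $u=-ay/|y|$, where $a\in(0,1)$. As $\Phi$ is homogeneous and Lipschitz, for small $t$ we get
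\[
\Big(1+\frac{at}{|y|}\Big)\Phi(y-t\lambda)\le\Phi(y)+C_\pi a^2t+O(t^2).
\]
With \eqref{coercive}, this gives
\[
\limsup_{t\downarrow0}\frac{\Phi(y-t\lambda)-\Phi(y)}t\le-\frac{a\theta}{\sqrt n}+C_\pi a^2 .
\]
Since $\M$ is finite, we can choose $a$ so that the right side is at most $-a\theta/(2\sqrt n)$ for every $\pi\in\M$. Integrating, $W=2\sqrt n\,\Phi/(a\theta)$ decreases at rate at least one along every leg in the relative interior of its face. By continuity, the same holds along all legs. This is Assumption \ref{a:W}.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Acyclic invasion graphs}

\begin{proof}[Proof of Theorem \ref{t:graph}]
If some $\lambda(\pi)$ has no positive coordinate, then $\pi$ has legs of every duration starting at $0$, and Assumption \ref{a:W} fails. The converse is the case $J=[n]$ of the following claim, which concerns vectors only.

\smallskip
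\emph{Claim. Let $\A$ be a family of subsets of $[n]$, with vectors $\lambda^S$, $S\in\A$, such that $\lambda^S_i=0$ exactly for $i\in S$. Suppose that its invasion graph is acyclic. Let $J\subset[n]$, and suppose that each $S\in\A$ has $\lambda^S_j>0$ for some $j\in J$. Then there is a Lipschitz function $W\ge0$ that vanishes on $\FF_J$ and decreases at rate at least one along all legs of $\A$.}
\smallskip

We use induction on $|\A|$, taking $W=0$ for the empty family. Note that replacing every $\lambda^S$ by $-\lambda^S$ reverses all legs and all edges, and so preserves acyclicity.

Choose $S\in\A$ with no incoming edge. Let $W'$ be the function given by the induction hypothesis for $\A'=\A\setminus\{S\}$ and $J$. Put
\[
P=\{j:\lambda^S_j>0\},\qquad\tau(y)=\min_{j\in P}\frac{y_j}{\lambda_j^S},\qquad\mathcal T=\{T\in\A':T\cap P=\emptyset\}.
\]
If $T\in\mathcal T$, then $\lambda_j^S<0$ for all $j\in T\setminus S$. Since there is no edge $T\to S$, some $i\in S\setminus T$ has $\lambda_i^T<0$. So the induction hypothesis applies to $\mathcal T$, with the vectors $-\lambda^T$ and with $S$ in place of $J$. It gives a Lipschitz function $d\ge0$ that vanishes on $\FF_S$ and increases at rate at least one along the legs of $\mathcal T$.

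Let $w=\max(\tau-Kd,0)$, with $K$ large. We check $w$ along each kind of leg.
\begin{itemize}
\item Along a leg of $S$, we have $w=\tau$, which decreases at rate one.
\item Along a leg of $T\in\mathcal T$, the function $\tau-Kd$ is nonincreasing, and hence so is $w$.
\item Along a leg of $T\in\A'\setminus\mathcal T$, we have $\tau=0$, so $w=0$.
\end{itemize}
Also $w=0$ on $\FF_J$, because $P$ meets $J$. Thus $W=W'+K'w$ proves the claim for large $K'$.
\end{proof}

\subsection{A delay model beyond the linear criterion}

In both remaining subsections $g_i\equiv1$, $\Gamma$ is the identity, and we specify $F_i=f_i-\frac12$. We call a solution of $d\ln X=(1-X)\,dt+dB$ a \emph{logistic process}. It is increasing in its initial value and ergodic, with stationary law $\nu_*(dx)=4xe^{-2x}dx$ of mean one. Fix a smooth, bounded, nondecreasing function $s$ such that
\[
s=0\ \text{ on }[0,1],\qquad s>0\ \text{ on }(1,\infty),\qquad\int s\,d\nu_*=1.
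\]
The systems below satisfy $F_i\le C-x_i$ and $|F_i|\le C(1+|x|)$. So Assumption \ref{a:diss} holds with $c=(1,\dots,1)$, $h\equiv1$ and small $\gamma_b$. Assumption \ref{a:reg}(a) also holds.

The first example has two bistable competitors and a third species with a delayed response. It is modelled on the switching predator of \cite[Section 4.2]{HS}. With $x=\vp(0)$, let
\begin{gather*}
F_1=1-x_1-3x_2+\frac{bx_2x_3}{1+x_2x_3},\qquad F_2=1-x_2-3x_1+\frac{bx_1x_3}{1+x_1x_3},\\
F_3=-3-x_3+4s(\vp_1(-r))+4s(\vp_2(-r)).
\end{gather*}
The measures $\pi_\emptyset,\pi_1,\pi_2$ have the rate vectors $(1,1,-3)$, $(0,-2,1)$ and $(-2,0,1)$. Their sum is $(-1,-1,-1)$, so \eqref{linear} fails for every $b$.

Species 3 alone has no invariant measure, since there $F_3\le-3$. Neither has the pair $\{1,2\}$. Indeed, $Z=\ln(X_1/X_2)$ has drift $2(X_1-X_2)$ there, so $\sqrt{1+Z^2}$ has strictly positive drift. Under an ergodic law it would grow at least linearly, contradicting stationarity.

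Theorem \ref{t:suff}, applied to the pair $\{1,3\}$ with $W=4y_1+y_3$, gives a measure $\pi_{13}$. This measure does not depend on $b$, so
\[
\lambda_2(\pi_{13})=-2+b\int\frac{x_1x_3}{1+x_1x_3}\,d\pi_{13}>0
\]
for large $b$. By symmetry $\lambda_1(\pi_{23})>0$. The edges of the invasion graph are $\emptyset\to\{i\}\to\{i,3\}$ for $i=1,2$. By Theorem \ref{t:graph}, the system is persistent for large $b$ and every delay $r$. So Theorem \ref{t:suff} strictly extends \cite[Theorem 2.1]{NNY1}.

\subsection{Four species whose invasion rates do not decide persistence}

We now prove Theorem \ref{t:counter}. There is no delay, so we identify invariant measures with their marginals on $\R^4_+$. Write $s_i=s(x_i)$ and start from
\begin{align*}
F_1&=1-x_1-3s_2s_4,&F_2&=1-x_2-3s_3s_4,\\
F_3&=1-x_3-3s_1s_4,&F_4&=1-x_4-3s_1s_2(1-s_3).
\end{align*}
Let $\{\ell,m\}=\{1,4\}$. \emph{System $\ell$} is obtained by subtracting from $F_\ell$ the term
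\begin{equation}\label{bias}
a\,s_m\,\frac{x_2}{1+x_2}\,x_\ell ,
\end{equation}
where $a>0$ will be large. In the presence of species 4, the other three form an attracting rock-paper-scissors cycle. When species 2 invades $\{1,4\}$, either species 1 is lost and the cycle continues, or species 4 is lost and the cycle is broken. The term \eqref{bias} makes the loss of species $\ell$ likely. We show that system 4 is persistent and system 1 is not.

On the face $x_3=0$, the process $X_2$ is logistic and
\[
F_m=1-x_m-3s_2s_\ell,\qquad F_\ell=1-x_\ell-3s_2s_m-a\,s_m\frac{x_2}{1+x_2}\,x_\ell .
\]
For this subsystem let $q(x_1,x_2,x_4)=\PP_x\{X_m(t)\to0\}$. This is a bounded harmonic function of an elliptic diffusion with smooth coefficients, so it is smooth on $(0,\infty)^3$.

\begin{lm}\label{l:q}
Let $\eps\in(0,1)$.
\begin{itemize}
\item[\rm(i)] For every $a$, $q\to1$ as $x_m\to0$, uniformly in $x_2,x_\ell\ge\eps$.
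\item[\rm(ii)] There are $a,\eta>0$ such that $q\le\eps$ whenever $x_m\ge\eps$ and $x_2\le\eta$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\bar X_i$ be the logistic process driven by $B_i$ and started at $x_i$. The noise is additive in logarithmic coordinates, so we may argue pathwise.

(i) As long as $X_m\le1$, we have $X_\ell=\bar X_\ell$ and
\[
\ln X_m(t)\le\ln x_m+\int_0^t\big(1-3s(X_2)s(\bar X_\ell)\big)du+B_m(t).
\]
The sum of the last two terms is nonincreasing in $x_2$ and $x_\ell$, and it is asymptotic to $-2t$. If its supremum for $x_2=x_\ell=\eps$ is less than $-\ln x_m$, then $X_m$ never reaches $1$ and tends to zero. This event has probability tending to one as $x_m\to0$.

(ii) Let $\hat X_\ell$ solve the equation of species $\ell$ with $\bar X_m$ in place of $X_m$. Let $\tau$ be the first time that $X_2=1$, and let $A$ be the event that $\hat X_\ell(t)\le1$ for all $t\ge\tau$. On $A$ we have $s(X_2)s(\hat X_\ell)\equiv0$. Then $X_m=\bar X_m$, which does not tend to zero. So $q\le1-\PP(A)$.

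The laws of $\bar X_m(t)$, $t\ge0$, started at $\eps$, are tight in $(0,\infty)$. So there is $\eps'>0$ such that $\PP\{\bar X_m(t)<\eps'\}\le\eps/3$ for all $t$ and all $x_m\ge\eps$. The same bound holds at the time when $X_2$ hits any level $\eta$, since this time is independent of $\bar X_m$. Moreover, increasing $\bar X_m$ decreases $\hat X_\ell$. By the strong Markov property, it suffices to show $\PP(A)\ge1-2\eps/3$ for $x_m=\eps'$ and $x_2=\eta$, uniformly in $x_\ell$.

Choose $\eta<1$ so small that $\bar X_m$ exceeds $1$ before $\tau$ with probability at least $1-\eps/3$. Put
\[
\Xi(t)=\int_0^t\big(1-3s(X_2)s(\bar X_m)\big)du+B_\ell(t).
\]
The derivative of $e^\Xi/\hat X_\ell$ is $e^\Xi\big(1+a\,s(\bar X_m)X_2/(1+X_2)\big)$. Hence
\[
\sup_{t\ge\tau}\hat X_\ell(t)\le\frac1a\cdot\frac{\sup_{t\ge0}e^{\Xi(t)}}{\int_0^\tau e^{\Xi}s(\bar X_m)X_2(1+X_2)^{-1}du}.
\]
The last fraction depends on neither $a$ nor $x_\ell$. Since $\Xi(t)/t\to-2$, it is finite with probability at least $1-\eps/3$. Now take $a$ large.
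\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
\emph{Step 1: the boundary measures.} If $I\subset\{1,2,3\}$, $I=\{4\}$ or $I=\{i,4\}$, the species in $I$ are independent logistic processes. So $\pi_I=\nu_*^{\otimes I}$.

The other three faces carry no invariant probability measure, because on each of them some species tends to zero with positive probability. On $\{1,3,4\}$, the processes $X_1,X_4$ are logistic and $\limsup_tt^{-1}\ln X_3(t)\le-2$. On $\{2,3,4\}$ the same happens to $X_2$. On $\{1,2,4\}$, Lemmas \ref{l:q}(i) and \ref{l:steer} give $q>0$ everywhere.

Thus $\M$ consists of the same twelve measures for both systems. The term \eqref{bias} vanishes on their supports. For $j\notin I$ we have $\lambda_j(\pi_I)=1$, with four exceptions:
\[
\lambda_3(\pi_{14})=\lambda_2(\pi_{34})=\lambda_1(\pi_{24})=\lambda_4(\pi_{12})=-2 .
\]
This proves (i).

\emph{Step 2: a corrected Lyapunov function.} Put
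\[
W(y)=\begin{cases}15y_1+7y_2+3y_3+y_4,&\ell=4,\\ 4\min(y_1,y_2,y_3)+3y_4-y_1-y_2-y_3,&\ell=1.\end{cases}
\]
By the rates just listed, the hypothesis of Lemma \ref{l:avg} holds in both cases with $\alpha_{\{2,\ell\}}=-27$ and $\alpha_I=1$ for all other $I$. For $\ell=1$, note that the minimum vanishes along every leg of $\pi_I$ unless $I=\emptyset$ or $I=\{4\}$. In these two cases it decreases at rate one.

Let $\chi_0$ be smooth, with $\chi_0=0$ on $(-\infty,0]$, $0\le\chi_0'\le1$, and $\chi_0'=1$ on $[1,\infty)$. For $S>0$ put $\chi(x)=\chi_0(-\ln x_3-S)$, so that $0\le\chi\le y_3$. Define
\[
\Psi(x)=W(y(x))+28\,q(x_1,x_2,x_4)\chi(x).
\]
Let $\Lom$ be the generator. On the support of $\chi$ we have $s_3=0$, so $q$ is harmonic there for the full system. The noises are independent, and hence
\[
\Lom(q\chi)=q\,\Lom\chi,\qquad\Lom\chi=-F_3\chi_0'+\tfrac12\chi_0''.
\]
The function $\Lom\chi$ is bounded uniformly in $a$ and $S$, and vanishes for $x_3\ge e^{-S}$. It extends continuously to $\R^4_+$, with the value $3s_1s_4-1$ at $x_3=0$. Let $\bar b$ be the upper semicontinuous envelope of $q\Lom\chi$ on $\R^4_+$. Then:
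\begin{itemize}
\item if $3\in I$, then $\int\bar b\,d\pi_I\le C\nu_*((0,e^{-S}])$;
\item if $3\notin I$ and $I\ne\{1,4\}$, then $\int\bar b\,d\pi_I\le0$;
\item $\int\bar b\,d\pi_{\{2,\ell\}}=-1$, by Lemma \ref{l:q}(i);
\item $\int\bar b\,d\pi_{14}\le C\big(\eps+\nu_*((0,\eps])\big)$, if $a$ is chosen by Lemma \ref{l:q}(ii).
\end{itemize}
Fix $S$, $\eps$ and $a$ so that the first and last bounds are at most $\frac1{56}$. Then $-\alpha_I+28\int\bar b\,d\pi_I\le-\frac12$ for all twelve measures.

The drift $F_i$ is bounded on $\{x_i\le1\}$, which contains $\{y_i>0\}$. Therefore, for every initial value,
\begin{equation}\label{incr}
|Y(t')-Y(t)|\le C(t'-t)+\sum_i\operatorname*{osc}_{[t,t']}B_i\qquad(t\le t').
\end{equation}
Since $0\le q\chi\le y_3$, this justifies Dynkin's formula for $q\chi$. Combining it with Lemma \ref{l:avg}, we obtain in the setting of that lemma
\begin{equation}\label{Psi}
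\Pi(\C_+^\circ)=0\quad\Longrightarrow\quad\limsup_{k\to\infty}\frac1{T_k}\E_{\nu_k}\big[\Psi(X(T_k))-\Psi(X(0))\big]\le-\frac12 .
\end{equation}

\emph{Step 3: system 4 is persistent.} Here $\Psi\ge0$. For a fixed initial value, \eqref{Psi} thus forces $\Pi(\C_+^\circ)>0$. The normalized restriction of $\Pi$ to $\C_+^\circ$ is an invariant probability measure $\pi^*$. The diffusion is elliptic on $(0,\infty)^4$, with positive continuous transition densities. By Doob's theorem \cite[Theorem 4.2.1]{DZ}, $\PP_x\{X(t)\in A\}\to\pi^*(A)$ for all $x\in(0,\infty)^4$ and all Borel sets $A$. This gives strong stochastic persistence.

\emph{Step 4: system 1 is not persistent.} We first claim that there is $T$ such that
\begin{equation}\label{super}
\E_x\Psi(X(T))\le\Psi(x)\qquad\text{whenever }|y(x)|\ge T^2 .
\end{equation}
Otherwise there are points $x^k$ with $|y(x^k)|\ge k^2$ that violate the inequality for $T=k$. Since $F_i\le C-x_i$,
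\[
X_i(1)\le e^{C+B_i(1)}\Big/\int_0^1e^{Cu+B_i(u)}du
\]
for every initial value. So the laws $\nu_k$ of $X_1$ under $\PP_{x^k}$ satisfy the hypothesis of Lemma \ref{l:avg}. Take $T_k=k-1$. By \eqref{incr}, the limit satisfies $\Pi(\C_+^\circ)=0$. By \eqref{incr} and Dynkin's formula, the mean change of $\Psi$ on $[0,1]$ is bounded. This contradicts \eqref{Psi} and proves \eqref{super}.

Let $A=\{x:|y(x)|<T^2\}$ and $\tau=\min\{k\ge1:X(kT)\in A\}$. Since $|\Psi|\le C|y|$, the number $\inf_A\Psi$ is finite. The open set $O=\{\Psi<\inf_A\Psi\}$ is disjoint from $A$. It is nonempty, because $\Psi=-N$ at $x=(e^{-N},1,1,1)$.

Suppose that an invariant probability measure $\pi^*$ on $(0,\infty)^4$ exists. Then $\pi^*(A)>0$, and Kac's formula gives $\int_A\E_x\tau\,\pi^*(dx)\le1$. From every point, $X(T)\in O$ with positive probability. Hence $\E_x\tau<\infty$ for some $x\in O$. By \eqref{incr} and Wald's identity, $\sup_{k\le\tau}|Y(kT)|$ is $\PP_x$-integrable. So the supermartingale $\Psi(X((k\wedge\tau)T))$ given by \eqref{super} is dominated by an integrable variable, and
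\[
\inf_A\Psi\le\E_x\Psi(X(\tau T))\le\Psi(x)<\inf_A\Psi .
\]
This contradiction shows that $\pi^*$ does not exist. Strong stochastic persistence would make the measure $\Pi$ of Lemma \ref{l:avg} charge $\C_+^\circ$, so it fails as well. This proves (iii).

Finally, by Theorem \ref{t:suff}, Assumption \ref{a:W} fails for system 1. By (i) it also fails for system 4. Theorem \ref{t:iff} then shows that system 4 has no bounded negative moment, which completes the proof of (ii).
\end{proof}

\end{document}
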